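\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the domain of non-elliptic Schr\"odinger type operators with complex polynomial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $T(D)+W(x)$ in $L^2(\R^d)$, where $T$ and $W$ are complex polynomials with nonnegative real parts. No ellipticity or hypoellipticity is assumed. We determine all the symbols $T$ for which the maximal inequality
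$$
\|T(D)u\|+\|Wu\|\le C\,\|(T(D)+W)u\|
$$
holds uniformly for the nonnegative polynomials $W$ of each degree. The condition is that, on every triangle, the maximum of $|T|$ on one side is controlled by its maximum on the two others. Under this condition, and if $T$ or $W$ is sectorial, we obtain:
\begin{itemize}
\item maximal accretivity on the intersection of the two domains,
\item the maximal inequality for complex $W$,
\item a necessary and sufficient condition for compactness of the resolvent.
\end{itemize}
The Schr\"odinger, Helmholtz and Airy equations satisfy the condition, and the wave equation does not. Without it even essential selfadjointness can fail: this happens for $\pa_x^2\pa_y^2+V$ with a polynomial $V\ge0$ on $\R^2$.
\end{abstract}

\section{Introduction}

Let $T$ and $W$ be polynomials on $\R^d$, let $D=-i\nabla$, and put
$$
P=T(D)+W(x)\,.
$$
A polynomial $W$ will be called \emph{accretive} if $\Re W\ge0$ on $\R^d$, and \emph{$\kappa$-sectorial} if $|W|\le\kappa\Re W$ on $\R^d$. We ask for $P$ the three questions studied by Helffer and Nourrigat \cite{HN} for Schr\"odinger operators:
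\begin{itemize}
\item Is the closure of $P$, defined on $C_0^\infty(\R^d)$, maximally accretive?
\item When is its resolvent compact?
\item Does $Pu$ control $T(D)u$ and $Wu$ separately in $L^2$?
\end{itemize}

For $T=|\xi|^2$ much is known. When $W$ is a sum of squares of polynomials, or is purely imaginary, the maximal inequality comes from representations of nilpotent groups \cite{HNbook,HN}, with a constant depending only on the dimension and the degree. Arbitrary nonnegative polynomials were treated by Nourrigat (unpublished), Guibourg \cite{Gu} and Zhong \cite{Zh}. Shen \cite{Sh} and Auscher--Ben Ali \cite{ABA} passed to reverse H\"older potentials. Compactness criteria were given by Helffer--Mohamed \cite{HM}, and \cite{HN} obtains both kinds of results for complex potentials of polynomial behavior, with a magnetic field. See \cite{ALLOR,ABM} for recent work.

Other symbols have been considered. There are results for powers of the Laplacian and other elliptic operators \cite{Zh,Su,GST}, for the heat operator \cite{CMS}, for first order operators on the line \cite{AS}, and for globally hypoelliptic operators \cite{BBR}. All of them rest on some form of hypoellipticity. Sufficient conditions for essential selfadjointness of certain non-elliptic operators are found in \cite{Ya}. We know of no earlier description of the symbols for which the maximal inequality holds. It turns out that hypoellipticity is neither necessary nor sufficient.

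We write $|T|_E=\sup_E|T|$, and $[\xi,\eta]$ for the segment joining $\xi$ and $\eta$.

\begin{definition}
A polynomial $T$ satisfies the triangle condition, with constant $\kappa\ge1$, if
\begin{equation}\label{tri}
|T|_{[\xi,\zeta]}\le\kappa\,\max\big(|T|_{[\xi,\eta]},\,|T|_{[\eta,\zeta]}\big)\,,\qquad\forall\,\xi,\eta,\zeta\in\R^d\,.
\end{equation}
\end{definition}

\begin{theorem}\label{char}
For an accretive polynomial $T$, the following are equivalent.
\begin{itemize}
\item[(a)] $T$ satisfies the triangle condition.
\item[(b)] For every $r$ there is $C_r$ such that, for all polynomials $V\ge0$ of degree at most $r$,
\begin{equation}\label{maxV}
\|Vu\|\le C_r\,\|(T(D)+V)u\|\,,\qquad\forall u\in C_0^\infty(\R^d)\,.
\end{equation}
\end{itemize}
\end{theorem}

The inequality with an additional term $C_r\|u\|$ on the right is characterized by applying the theorem to $1+T$.

Section \ref{s2} gives examples. In Section \ref{s3} we answer the three questions under the triangle condition, for complex $W$; this contains (a)$\Rightarrow$(b). Section \ref{s4} proves the converse. It also shows that $T(D)+V$ need not be essentially selfadjoint when $T$ and $V$ are nonnegative polynomials.

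\section{The triangle condition}\label{s2}

Let $q$ be a polynomial of degree at most $r$, $K$ a compact convex set symmetric about $0$, and $R\ge1$. Restriction to lines gives, with $C$ depending only on $r$,
\begin{equation}\label{poly}
|q|_{RK}\le CR^r|q|_K\,,\qquad |q-q(0)|_{K/R}\le CR^{-1}|q-q(0)|_K\,.
\end{equation}

\subsection{Symbols satisfying the condition}
The condition depends only on $|T|$ up to equivalence, and it is automatic when $d=1$.

It holds for every real convex polynomial $p$, whatever its sign, with $\kappa$ depending only on the degree. Indeed, suppose that $|p|\le1$ on the two sides issued from $\eta$. Then $p\le1$ on the triangle. Moreover $p$ lies above its tangent plane at $\eta$, which is bounded on the triangle by Markov's inequality.

It holds when $|T|$ is equivalent to a finite sum $\sum|T_j|^{a_j}$, where $a_j>0$ and the $T_j$ satisfy it. This covers homogeneous elliptic and semi-elliptic symbols.

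It holds on $\R^2$ for $\tau+\omega(\xi)$, where $\omega$ is any real polynomial of one variable. Suppose that this symbol is bounded by $1$ on two sides, and take the one with the longer projection on the $\xi$-axis. On that projection $\omega$ is within $1$ of an affine function. By \eqref{poly} the symbol is within $C$ of an affine function on the whole triangle, and it is bounded at the vertices.

\subsection{Symbols violating the condition}
A real polynomial of degree two with indefinite quadratic part $Q$ violates the condition. Take the triangle $(0,Re,Re')$ with $Q(e)=Q(e')=0\ne Q(e+e')$, and let $R\to\infty$. Hence \emph{a real polynomial of degree two satisfies the condition exactly when its quadratic part is semidefinite}.

The hypoelliptic polynomial $1+\xi_1^6+\xi_2^6+\xi_1^4\xi_2^4$ also violates it, on the triangles with vertices $(0,0)$, $(R,0)$, $(0,R)$.

\section{Maximal estimates under the triangle condition}\label{s3}

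\subsection{Main statement}
For an ellipsoid $E$ centered at $0$, let $E^\circ$ be its polar. In the spirit of the uncertainty principle of Fefferman and Phong \cite{Fe}, we put
$$
\check m(x,\xi)=\inf_E\big(|T|_{\xi+E}+|W|_{x+E^\circ}\big)\,.
$$

\begin{theorem}\label{main}
Let $T$ and $W$ be accretive polynomials of degree at most $r$, where $r\ge1$. Assume that one of them is $\kappa$-sectorial, and that one of them (the same or the other) satisfies \eqref{tri}. Let $\mathcal P$ be the closure of $P$ on $C_0^\infty(\R^d)$. There is $C=C(d,r,\kappa)$ such that:
\begin{itemize}
\item[(i)] $\mathcal P$ is maximally accretive, and
$$\Dom\mathcal P=\Dom T(D)\cap\Dom W=\{u\in L^2:\ Pu\in L^2\}\,.$$
\item[(ii)] $\|T(D)u\|+\|Wu\|\le C\|Pu\|$ for all $u\in\Dom\mathcal P$.
\item[(iii)] $C^{-1}\inf\check m\le\inf_{u\ne0}\|\mathcal Pu\|/\|u\|\le C\inf\check m$.
\item[(iv)] $\mathcal P$ has compact resolvent if and only if $\check m(x,\xi)\to+\infty$ as $|x|+|\xi|\to\infty$.
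\end{itemize}
\end{theorem}

With Section \ref{s2}, and after multiplication by $-i$ where needed, we get for instance:

\begin{corollary}
Let $V\ge0$ be a polynomial of degree at most $r$. With $C=C(d,r)$, we have for all $\lambda\in\R$ and $u\in C_0^\infty(\R^d)$
$$
\|(\Delta+\lambda)u\|+\|Vu\|\le C\,\|(-\Delta+iV-\lambda)u\|\,.
$$
The maximal inequality also holds for $\pa_t-i\Delta+V(t,x)$ on $\R^{1+d}$ and for $\pa_t+\pa_x^3+V(t,x)$ on $\R^2$. If $V$ is convex, it holds for $T(D)+V$ with every accretive $T$.
\end{corollary}

As in \cite{HN}, the proof uses a slowly varying metric. Here it must live on phase space, because the local scale depends on the frequency. We attach to it a weight $m$, and accretivity gives an estimate of $m^{1/2}u$ by $m^{-1/2}Pu$. The difficulty is to commute $P$ with $m^{1/2}$, since the metric has no small Planck constant. This is solved by Proposition \ref{weight}: $m$ is equivalent to a weight which varies as slowly as we wish.

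The Fourier transform exchanges the roles of $T$ and $W$, so we assume that $T$ satisfies \eqref{tri}. Until Subsection \ref{ssend} we also assume that
\begin{equation}\label{nondeg}
\text{$T$ and $W$ have no real zero, and $|T(\xi)|\to\infty$ as $|\xi|\to\infty$.}
\end{equation}
The letters $C,N$ denote constants depending only on $d,r,\kappa$ and on the indicated parameters. In particular, \eqref{nondeg} is used only qualitatively. We write $a\approx b$ for $a/C\le b\le Ca$.

\subsection{A metric on phase space}
For $\lambda\ge|T(\xi)|$, let $K(\xi,\lambda)$ be the convex hull of
$$
S(\xi,\lambda)=\{\eta:\ |T(\xi+t\eta)-T(\xi)|\le\lambda\ \text{ for }|t|\le1\}\,.
$$
For $0<\lambda<|T(\xi)|$, put $K(\xi,\lambda)=\frac{\lambda}{|T(\xi)|}K(\xi,|T(\xi)|)$. These are symmetric convex bodies, increasing with $\lambda$.

\begin{lemma}\label{bodies}
For $\lambda>0$ and $R\ge1$:
\begin{itemize}
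\item[(a)] $|T-T(\xi)|\le C\lambda$ on $\xi+K(\xi,\lambda)$.
\item[(b)] $C^{-1}R^{1/r}K(\xi,\lambda)\subset K(\xi,R\lambda)\subset CR\,K(\xi,\lambda)$.
\item[(c)] If $\xi'\in\xi+K(\xi,\lambda)$, then $C^{-1}K(\xi,\lambda)\subset K(\xi',\lambda)\subset CK(\xi,\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|T|\le L$ on $[\xi,\xi_1]$ and on $[\xi,\xi_2]$, two applications of \eqref{tri} give $|T|\le\kappa^2L$ on $[\xi,\zeta]$ for every $\zeta\in[\xi_1,\xi_2]$. Carath\'eodory's theorem then gives (a) for $\lambda\ge|T(\xi)|$. For smaller $\lambda$ use the second inequality in \eqref{poly}.

By \eqref{poly}, the inclusions (b) hold for the sets $S$, hence for their convex hulls. They are obvious in the range below $|T(\xi)|$, and the two ranges combine.

For (c), put $\Lambda=\max(\lambda,|T(\xi)|)$ and $\Lambda'=\max(\lambda,|T(\xi')|)$. By (a),
\begin{equation}\label{sym}
\Lambda\approx\Lambda'\quad\text{and}\quad |T|_{[\xi,\xi']}\le C\Lambda\,.
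\end{equation}
By \eqref{poly} and (b), a bound $|T|_{[\xi,\xi+\eta]}\le C\Lambda$ implies $\eta\in C'K(\xi,\Lambda)$, and likewise at $\xi'$. So \eqref{sym} gives $\xi'-\xi\in CK(\xi,\Lambda)$. Then (a) and \eqref{poly} give $|T|\le C\Lambda'$ on $\xi'+K(\xi,\Lambda)$, whence $K(\xi,\Lambda)\subset CK(\xi',\Lambda')$. As \eqref{sym} is symmetric, the opposite inclusion holds too. We conclude with $K(\xi,\lambda)=\frac\lambda\Lambda K(\xi,\Lambda)$.
\end{proof}

Let $\rho(\xi,\xi')=\inf\{\lambda:\ \xi'-\xi\in K(\xi,\lambda)\}$. By (b) and (c), we have $\rho(\xi,\xi'')\le C\max(\rho(\xi,\xi'),\rho(\xi',\xi''))$. Cutting a chain repeatedly in halves, we get
\begin{equation}\label{rhochain}
\rho(\xi_0,\xi_n)\le Cn^N\max_j\rho(\xi_{j-1},\xi_j)\,.
\end{equation}
Using (c) at the level $2R\lambda$, and then (b), we also get for $R\ge1$
\begin{equation}\label{far}
\rho(\xi,\xi')\le R\lambda\ \Longrightarrow\ (CR)^{-1}K(\xi,\lambda)\subset K(\xi',\lambda)\subset CR\,K(\xi,\lambda)\,.
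\end{equation}

For $X=(x,\xi)$, the function $F(X,\lambda)=|W|_{x+K(\xi,\lambda)^\circ}$ is positive and nonincreasing in $\lambda$, and $F(X,\lambda/2)\le CF(X,2\lambda)$. We define
$$
\mu(X)=\inf\{\lambda:\ F(X,\lambda)\le\lambda\}\,,\qquad m(X)=\mu(X)+|T(\xi)|\,,\qquad K_X=K(\xi,\mu(X))\,.
$$
Then
\begin{equation}\label{Wsize}
|W|_{x+K_X^\circ}\approx\mu(X)\,.
\end{equation}
Let $B$ be the Euclidean unit ball. By John's theorem there is a linear map $L_X$ with $L_XB\subset K_X\subset\sqrt d\,L_XB$. We put
$$
|(y,\eta)|_X^2=|{}^tL_Xy|^2+|L_X^{-1}\eta|^2\,,\qquad\delta(X,Y)=1+|X-Y|_X+|X-Y|_Y\,.
$$

\begin{lemma}\label{temp}
With $t=1+|X-Y|_X$, the ratios $\mu(Y)/\mu(X)$, $|Z|_Y/|Z|_X$ and $m(Y)/m(X)$ lie between $C^{-1}t^{-N}$ and $Ct^N$.
\end{lemma}

\begin{proof}
Let $Y=(y,\eta)$ and $\mu=\mu(X)$. We have $\rho(\xi,\eta)\le Ct^r\mu$ and $y-x\in CtK_X^\circ$. By \eqref{far}, each of the bodies $x+K_X^\circ$ and $y+K(\eta,\mu)^\circ$ is contained in the other one dilated by $Ct^{r+1}$ about its center. Hence $F(Y,\mu)/\mu$ lies between $C^{-1}t^{-N}$ and $Ct^N$. Since $F$ is monotone in $\lambda$, so does $\mu(Y)/\mu$. The norms are then compared by \eqref{far} and Lemma \ref{bodies}(b). Finally,
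\begin{equation}\label{Tvar}
|T(\eta)-T(\xi)|\le Ct^r\mu(X)\,.
\end{equation}
This bounds $m(Y)/m(X)$ from above. The lower bound follows by exchanging $X$ and $Y$.
\end{proof}

\begin{proposition}\label{weight}
There is $N_0=N_0(d,r,\kappa)$ with the following property. For each $\eps\in(0,1)$ there are a constant $C_\eps$ and a function $\omega$ on $\R^{2d}$ such that
\begin{equation}\label{omega}
C_\eps^{-1}m\le\omega\le m\,,\qquad\omega(X)\le\big(1+\eps\,\delta(X,Y)^{N_0}\big)\,\omega(Y)\quad\forall X,Y\,.
\end{equation}
\end{proposition}

\begin{proof}
Consider a chain of points $X_j=(x_j,\xi_j)$, $0\le j\le n$, with $n\ge1$. Put
$$
\mu_j=\mu(X_j),\quad\delta_j=\delta(X_{j-1},X_j),\quad R=n\max_j\delta_j,\quad G=\frac{\mu_n}{\mu_0},\quad\Gamma=\max_{i\le j}\frac{\mu_i}{\mu_j}\,.
$$
Thus $G$ is the total rise of $\mu$ along the chain and $\Gamma\ge1$ is its largest drop.

\emph{Step 1: a large rise requires a large drop or a large $R$.} More precisely,
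\begin{equation}\label{rise}
G\le C(\Gamma R)^{N_1}\,,\qquad N_1=N_1(d,r,\kappa)\,.
\end{equation}
For $i\le j$ we have $\rho(\xi_{i-1},\xi_i)\le C\delta_i^r\mu_{i-1}\le CR^r\Gamma\mu_j$. So $\rho(\xi_0,\xi_j)\le CR^N\Gamma\mu_j$ by \eqref{rhochain}. Lemma \ref{bodies}(b) and \eqref{far} give
$$
K_{X_0}\subset C\Gamma K(\xi_0,\mu_j)\subset CR^N\Gamma^2K_{X_j}\,.
$$
Take polars and add up the increments $x_j-x_{j-1}\in C\delta_jK_{X_j}^\circ$. We find
$$
x_n+K_{X_n}^\circ\subset x_0+CR^{N+1}\Gamma^2K_{X_0}^\circ\,.
$$
Now \eqref{rise} follows from \eqref{Wsize} and \eqref{poly}.

\emph{Step 2: improvement of exponents.} Let $N_0=2r+3N_1$ and
$$
\Pi=\prod_{j=1}^n(1+\eps\delta_j^{N_0})\,.
$$
Since $\max\delta_j\le(\Pi/\eps)^{1/N_0}$ and $n\le\log\Pi/\log(1+\eps)$, we have $R\le C_\eps\Pi^{2/N_0}$.

Call $\gamma>0$ admissible if $G\le C_{\eps,\gamma}\Pi^\gamma$ for all chains. Lemma \ref{temp}, applied to each link, provides an admissible $\gamma$ depending only on $d,r,\kappa,\eps$. Suppose that $\gamma$ is admissible, and write $\Gamma=\mu_i/\mu_j$ with $i\le j$. The subchains from $0$ to $i$ and from $j$ to $n$ have no common link, so
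$$
G\,\Gamma=\frac{\mu_i}{\mu_0}\,\frac{\mu_n}{\mu_j}\le C_{\eps,\gamma}\Pi^\gamma\,.
$$
With \eqref{rise} this yields
$$
G^{1+N_1}\le C(G\,\Gamma R)^{N_1}\le C_{\eps,\gamma}\,\Pi^{N_1(\gamma+2/N_0)}\,.
$$
Hence $\frac{N_1}{N_1+1}(\gamma+2/N_0)$ is admissible. This map is a contraction with fixed point $2N_1/N_0$. After finitely many iterations we see that $3N_1/N_0$ is admissible.

\emph{Step 3: definition of $\omega$.} By \eqref{Tvar} and Step 2,
$$
m(X_n)\le m(X_0)+CR^r\max_j\mu_j\le C_\eps\,\Pi^{(2r+3N_1)/N_0}\,m(X_0)=C_\eps\,\Pi\,m(X_0)\,.
$$
Let $\omega(X)$ be the infimum of $\Pi\,m(X_0)$ over all chains ending at $X$, including the one-point chain, for which $\Pi=1$. Both properties in \eqref{omega} follow.
\end{proof}

\subsection{Partition of unity and weighted norms}
By Lemma \ref{temp} the metric is slowly varying. Lemma 18.4.4 in \cite{Ho} therefore provides points $X_\nu=(x_\nu,\xi_\nu)$ and balls $B_\nu=\{|X-X_\nu|_{X_\nu}\le c\}$, $c\approx1$, with bounded overlap. It also provides functions $\varphi_\nu\ge0$, supported in $B_\nu$, with $\sum\varphi_\nu=1$, whose derivatives of each order are uniformly bounded for the norm $|\cdot|_{X_\nu}$.

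We write $L_\nu$, $\mu_\nu$, $m_\nu$, $\delta_{\nu\nu'}$ for the quantities attached to these points, and $w_\nu=\omega(X_\nu)^{1/2}$. All the $B_\nu$ have the same volume. By Lemma \ref{temp}, those with $\delta_{\nu\nu'}\le t$ lie in $\{|X-X_\nu|_{X_\nu}\le Ct^N\}$, so their number is polynomially bounded in $t$. Thus, for $N$ large,
\begin{equation}\label{count}
\sup_\nu\sum_{\nu'}\delta_{\nu\nu'}^{-N}\le C\,.
\end{equation}

Let $H=1-\Delta+|x|^2$, and define
$$
U_\nu v(x)=|\det L_\nu|^{1/2}e^{ix\cdot\xi_\nu}\,v\big({}^tL_\nu(x-x_\nu)\big)\,,\quad H_\nu=U_\nu HU_\nu^*\,,\quad\Phi_\nu=\varphi_\nu(x,D)\,.
$$
The $U_\nu$ are unitary. We have $U_\nu^*T(D)U_\nu=m_\nu T_\nu(D)$ and $U_\nu^*WU_\nu=m_\nu W_\nu$, where
$$
T_\nu(\xi)=m_\nu^{-1}T(\xi_\nu+L_\nu\xi)\,,\qquad W_\nu(x)=m_\nu^{-1}W(x_\nu+{}^tL_\nu^{-1}x)\,.
$$
These polynomials have uniformly bounded coefficients, by Lemma \ref{bodies}(a) and \eqref{Wsize}. The kernels of the $U_\nu^*\Phi_\nu U_\nu$ form a bounded set in $\Sch(\R^{2d})$.

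In what follows $A$ is one of the operators $I$, $T(D)$, $W$, $P$. We set $a_\nu=1$ in the first case and $a_\nu=m_\nu$ in the others. For all integers $j,k$,
\begin{equation}\label{loc}
\|H_\nu^j\Phi_\nu H_\nu^k\|\le C_{j,k}\,,\qquad\|H_\nu^{-k}AH_\nu^{k-r}\|\le C_k\,a_\nu\,.
\end{equation}

\begin{lemma}\label{orth}
For every $n$, and all $k$ large enough in terms of $n,d,r,\kappa$,
$$
\|H_\nu^{-k}H_{\nu'}^{-k}\|\le C_k\,\delta_{\nu\nu'}^{-n}\,,\qquad
\|H_\nu^{-k}A\Phi_{\nu'}u\|\le C_k\,a_\nu\,\delta_{\nu\nu'}^{-n}\,\|H_{\nu'}^{-k-1}u\|\,.
$$
\end{lemma}

\begin{proof}
For $t\ge1$ consider the box $\{|{}^tL_\nu(x-x_\nu)|\le t\}\times\{|L_\nu^{-1}(\xi-\xi_\nu)|\le t\}$ and its analogue for $\nu'$. If they have a common point, comparison of both norms with the norm at that point gives $\delta_{\nu\nu'}\le Ct^N$. So, when $\delta_{\nu\nu'}$ is large, they are disjoint for some $t\approx\delta_{\nu\nu'}^{1/N}$. Then their $x$-factors or their $\xi$-factors are disjoint. Let $\chi$ be the characteristic function of that factor for $\nu$, acting as a function of $x$ or of $D$. We have
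$$
\|H_\nu^{-k}(1-\chi)\|+\|\chi H_{\nu'}^{-k}\|\le C_kt^{-2k}\,,
$$
which proves the first inequality. The second follows from the first, used with $k-r$, and from \eqref{loc}.
\end{proof}

Fix an index $\nu_0$ and $u\in\Sch$. By \eqref{loc} and the lemma, $\|H_\nu^j\Phi_\nu u\|$ decreases faster than any power of $\delta_{\nu\nu_0}$. By Lemma \ref{temp}, $\|H_{\nu_0}^jH_\nu^{-j}\|$ grows at most like a power of $\delta_{\nu\nu_0}$. Hence $\sum c_\nu\Phi_\nu u$ converges in $\Sch$ whenever $c_\nu$ has polynomial growth in $\delta_{\nu\nu_0}$. By Fourier inversion, $\sum\Phi_\nu u=u$.

A \emph{weight} will be a sequence $M_\nu=m_\nu^sw_\nu^t$ with $|s|,|t|\le2$. By Lemma \ref{temp} and \eqref{omega}, $M_\nu\le C\delta_{\nu\nu'}^NM_{\nu'}$ with $C,N$ \emph{independent of $\eps$}. By \eqref{count} and Schur's test we can therefore fix $n$, independent of $\eps$, so that all the matrices
$$
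\delta_{\nu\nu'}^{N_0-n}\,\frac{a_\nu M_\nu}{a_{\nu'}M_{\nu'}}
$$
have norm at most $C$ on $\ell^2$. We then fix $k$ according to Lemma \ref{orth}, and put
$$
[u]_M^2=\sum_\nu M_\nu^2\,\|H_\nu^{-k}u\|^2\,.
$$
These norms, finite on $\Sch$, are a variant of those of Bony and Chemin \cite{BC}.

\begin{lemma}
For $u,v\in\Sch$,
\begin{gather}
[Au]_M^2\le C\sum_\nu a_\nu^2M_\nu^2\,\|H_\nu^{-k-1}u\|^2\le C\,[u]_{aM}^2\,,\label{cont}\\
\sum_\nu|\langle\Phi_\nu u,v\rangle|\le C\,[u]_M[v]_{1/M}\,,\qquad
[u]_{1/M}\approx\sup_{v\ne0}\frac{|\langle u,v\rangle|}{[v]_M}\,,\qquad[u]_1\approx\|u\|\,.\label{dual}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{cont}, write $u=\sum\Phi_{\nu'}u$ and apply Lemma \ref{orth}. By \eqref{loc},
\begin{equation}\label{pair}
|\langle\Phi_\nu u,v\rangle|\le C\|H_\nu^{-k}u\|\,\|H_\nu^{-k}v\|\,.
\end{equation}
This gives the first part of \eqref{dual}, one half of the second, and $\|u\|\le C[u]_1$. For the other half take a finite sum $v=\sum M_\nu^{-2}H_\nu^{-2k}u$. Then $\langle u,v\rangle$ is a partial sum of $[u]_{1/M}^2$, and $[v]_M^2\le C\langle u,v\rangle$ by Lemma \ref{orth}. The case $M=1$ now gives $[u]_1\le C\|u\|$.
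\end{proof}

\subsection{Proof of the weighted estimate}
We need a uniqueness lemma. Its proof combines Holmgren's theorem with the invariance of normals under Hamiltonian flows, as in Sections 8.5--8.6 of \cite{Ho}.

\begin{lemma}\label{uniq}
Let $p,q$ be polynomials such that $q\not\equiv0$ and $p$ does not vanish identically on any affine line. If $u\in\Sch'$ and $p(D)u=qu=0$, then $u=0$.
\end{lemma}

\begin{proof}
We have $p\hat u=0$ and $q(-D)\hat u=0$. Suppose that $\Sigma=\operatorname{supp}\hat u$ is not empty, so that $q$ is not constant. Choose an open set $\Omega$ and a real analytic submanifold $Z$ of least dimension with $\emptyset\ne\Sigma\cap\Omega\subset Z$. We may assume that $Z$ is a connected coordinate patch.

An analytic function on $Z$ which vanishes on $\Sigma\cap\Omega$ is identically zero. Otherwise some derivative $g$ of its real or imaginary part would vanish on $\Sigma\cap\Omega$, with $dg\ne0$ at a point of this set, contradicting minimality. In particular $p=0$ on $Z$, and $Z$ has positive codimension.

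After shrinking $\Omega$, write $Z=\{\psi=0\}$ with $\psi$ an analytic submersion. For any vector $c\ne0$, the distribution $\hat u$ vanishes in $\Omega$ outside the hypersurface $c\cdot\psi=0$. By Holmgren's theorem, the principal part $q_0$ of $q$ satisfies $q_0(\nabla(c\cdot\psi))=0$ on $\Sigma\cap\Omega$, hence on $Z$.

So there are nonzero real polynomials vanishing on all vectors conormal to $Z$. Let $q_1$ be one of least degree. Then $\nabla q_1(\theta)\ne0$ for some vector $\theta$ conormal at some $\xi\in Z$. The conormal bundle is Lagrangian and $q_1$ vanishes on it, so the Hamiltonian field of $q_1$ is tangent to it. Thus $\xi+t\nabla q_1(\theta)\in Z$ for small $t$. Then $p$ vanishes on a line, a contradiction.
\end{proof}

\begin{lemma}\label{system}
For $u\in\Sch$ we have $[u]_{m^{1/2}}\le C\big([T(D)u]_{m^{-1/2}}+[Wu]_{m^{-1/2}}\big)$.
\end{lemma}

\begin{proof}
We claim that for every $\beta>0$ and $v\in\Sch$
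\begin{equation}\label{ehr}
\|H^{-k-1}v\|\le\beta\|H^{-k}v\|+C_\beta\big(\|H^{-k}T_\nu(D)v\|+\|H^{-k}W_\nu v\|\big)\,.
\end{equation}
Granting this, take $v=U_\nu^*u$, multiply by $m_\nu^{1/2}$, and take the $\ell^2$ norm. By \eqref{cont} with $A=I$, the left side dominates $[u]_{m^{1/2}}$. The lemma follows for $\beta$ small.

If \eqref{ehr} fails, there is a sequence of normalized pairs $(T_\nu,W_\nu)$, possibly coming from different operators with the same $d,r,\kappa$, and of functions $v$, such that
$$
\|H^{-k-1}v\|=1\,,\qquad\|H^{-k}v\|\le1/\beta\,,\qquad\|H^{-k}T_\nu(D)v\|+\|H^{-k}W_\nu v\|\to0\,.
$$
Along a subsequence, $T_\nu\to p$, $W_\nu\to q$ and $\mu_\nu/m_\nu\to s\in[0,1]$. Since $H^{-1}$ is compact, the functions $v$ have a nonzero limit point in $\Sch'$, which is annihilated by $p(D)$ and by $q$.

If $s=0$, Lemma \ref{bodies}(a) shows that $p$ is a constant of modulus one, which is absurd. If $s>0$, then $q\not\equiv0$ by \eqref{Wsize}. Moreover $S(\xi_\nu,m_\nu)\subset C(m_\nu/\mu_\nu)L_\nu B$ by Lemma \ref{bodies}(b). Hence $\max_{|t|\le 2C/s}|p(te)-p(0)|\ge1$ for every unit vector $e$, and $p$ is unbounded on every line through $0$.

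Suppose that $p$ vanishes on a line $\xi+\R e$. Since $p$ satisfies \eqref{tri}, it is bounded on the union of the segments $[0,\xi+te]$, $t\in\R$. The closure of this union contains $\R e$, which is impossible. So Lemma \ref{uniq} applies and gives a contradiction.
\end{proof}

\begin{proposition}\label{key}
For $u\in\Sch$ we have $\|T(D)u\|+\|Wu\|\le C[u]_m\le C'\|Pu\|$.
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{cont} and \eqref{dual}. Let $A\in\{T(D),W\}$ be the sectorial term. For $u,v\in\Sch$,
$$
|\langle Au,v\rangle|^2\le\kappa^2\,\Re\langle Au,u\rangle\,\Re\langle Av,v\rangle\le C\,\Re\langle Pu,u\rangle\,[v]_{m^{1/2}}^2\,.
$$
By duality, $[Au]_{m^{-1/2}}^2\le C[Pu]_{m^{-1/2}}[u]_{m^{1/2}}$. The other term is $P-A$, so Lemma \ref{system} gives
\begin{equation}\label{energy}
[u]_{m^{1/2}}\le C\,[Pu]_{m^{-1/2}}\,.
\end{equation}

We apply \eqref{energy} to $\tilde u=\sum w_\nu\Phi_\nu u\in\Sch$. For $A=I$ or $A=P$,
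$$
H_\nu^{-k}A\tilde u-w_\nu H_\nu^{-k}Au=\sum_{\nu'}(w_{\nu'}-w_\nu)\,H_\nu^{-k}A\Phi_{\nu'}u\,.
$$
By \eqref{omega}, $|w_{\nu'}-w_\nu|\le\eps\,\delta_{\nu\nu'}^{N_0}w_\nu$. Lemma \ref{orth} and the choice of $n$ give, for $M=m^{\pm1/2}$,
$$
\big|\,[A\tilde u]_M-[Au]_{wM}\big|\le C\eps\,[u]_{waM}\,.
$$
Consequently
$$
[u]_{wm^{1/2}}\le C\,[Pu]_{wm^{-1/2}}+C\eps\,[u]_{wm^{1/2}}\,,
$$
with $C$ independent of $\eps$. We fix $\eps$ with $C\eps\le1/2$. Then $w\approx m^{1/2}$, and we obtain $[u]_m\le C[Pu]_1\le C\|Pu\|$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{ssend}
We now drop \eqref{nondeg}. For $h>0$ let
$$
T^h=T+h\langle\xi\rangle^{2r}\,,\qquad W^h=W+h\langle x\rangle^{2r}\,,\qquad P^h=T^h(D)+W^h\,,
$$
where $\langle x\rangle^2=1+|x|^2$. By accretivity $|T^h|\approx|T|+h\langle\xi\rangle^{2r}$, and likewise for $W^h$. This pair satisfies \eqref{nondeg} and the hypotheses of the theorem, with $2r$ and $C\kappa$ in place of $r$ and $\kappa$. So Proposition \ref{key} holds for $P^h$ uniformly in $h$. Letting $h\to0$ gives (ii) on $\Sch$, hence on $\Dom\mathcal P$.

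\emph{Proof of (i).} The operator $P^h+1$ is globally elliptic, and both it and its formal adjoint are injective on $\Sch$. It is therefore bijective on $\Sch$ (see \cite[\S25]{Shu}). For $f\in\Sch$ let $u_h=(P^h+1)^{-1}f$, so that $\|u_h\|\le\|f\|$. By the uniform estimate, $h\langle D\rangle^{2r}u_h$ and $h\langle x\rangle^{2r}u_h$ are bounded in $L^2$. They tend to $0$ in $\Sch'$, so $(P+1)u_h\to f$ weakly in $L^2$. Thus $(P+1)\Sch$ is dense, and $\mathcal P$ is maximally accretive.

The same is true for the formal adjoint, so $P+1$ is injective on $\{u\in L^2:Pu\in L^2\}$. This space therefore equals $\Dom\mathcal P$. It contains $\Dom T(D)\cap\Dom W$, and (ii) gives the opposite inclusion.

\emph{Proof of (iii).} Let $m$ be the weight attached to $P^h$. The choice $E=L_XB$ shows that $\check m\le Cm$. Hence $(\inf\check m)\|u\|\le C\|P^hu\|$, and we let $h\to0$. Conversely, given $X$ and $E=LB$, let $g$ be the image of a fixed normalized centered Gaussian under the unitary operator $U$ defined by $X$ and $L$. Then
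\begin{equation}\label{gauss}
\|Pg\|\le C\big(|T|_{\xi+E}+|W|_{x+E^\circ}\big)\,.
\end{equation}

\emph{Proof of (iv).} If $\check m$ is bounded along a sequence $(x_j,\xi_j)\to\infty$, then \eqref{gauss} gives normalized Gaussians $g_j$ with $Pg_j$ bounded. By symmetry, at least half of the mass of $|g_j|^2$ lies in $\{|x|\ge|x_j|\}$, and similarly for $\hat g_j$ and $\xi_j$. So no subsequence converges, and the resolvent is not compact.

Assume now that $\check m\to\infty$, and fix $\Lambda>0$. Let $u\in\Sch$ with $\|u\|+\|Pu\|\le1$. Take $h$ so small that $\|P^hu\|\le2$, and use the partition attached to $P^h$. By \eqref{pair} and Proposition \ref{key},
$$
\Big\|\sum_{m_\nu>\Lambda}\Phi_\nu u\Big\|\le C\Lambda^{-1}[u]_m\le C\Lambda^{-1}\,.
$$
The balls $B_\nu$ with $m_\nu\le\Lambda$ lie in the bounded set $\{\check m\le C\Lambda\}$, which does not depend on $h$. Their number, their centers and the maps $L_\nu^{\pm1}$ are therefore bounded independently of $h$. So $\sum_{m_\nu\le\Lambda}\Phi_\nu u$ stays in a bounded subset of $\Dom H$. The unit ball of $\Dom\mathcal P$ is thus precompact in $L^2$.\qed

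\section{Necessity of the triangle condition}\label{s4}

\subsection{Main statement}

\begin{theorem}\label{counter}
Let $T_0=c_0\xi_1^a\xi_2^b$ be accretive, with $a,b\ge1$ and $c_0\ne0$. There are a polynomial $V\ge0$ on $\R^2$ and $u\in L^2(\R^2)$ such that
$$
(T_0(D)+V)u\in\Sch(\R^2)\,,\qquad Vu\notin L^2(\R^2)\,.
$$
Moreover, there is a positive polynomial $v$ of one variable such that
$$
\pa_x^2\pa_y^2+y^8\,v(xy^5)
$$
is not essentially selfadjoint on $C_0^\infty(\R^2)$.
\end{theorem}

The case $a=b=1$ is the wave operator with an imaginary potential. We first deduce Theorem \ref{char}, and prove Theorem \ref{counter} afterwards.

\subsection{Proof of Theorem \ref{char}}
Theorem \ref{main} gives (a)$\Rightarrow$(b). Assume that (b) holds and (a) fails, so that $d\ge2$.

Property (b) is preserved, with the same constants, by affine changes of $\xi$, by multiplication of $T$ by a positive number, and by limits of polynomials of bounded degree. It passes to the restriction of $T$ to an affine plane: contract the other variables, and then use tensor products.

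Take triangles with vertices $\eta_j$, $\eta_j+e_j$, $\eta_j+e_j'$ on which the two sides issued from $\eta_j$ carry a proportion of $\max|T|$ tending to zero. After normalization, a subsequence of $T(\eta_j+\xi_1e_j+\xi_2e_j')$ converges to a nonzero polynomial $p$ vanishing on both axes. For $N$ large, $p(t^N\xi_1,t\xi_2)$ divided by a suitable power of $t$ tends to a monomial as $t\to0^+$. So (b) holds for some $T_0$ as in Theorem \ref{counter}. Using the map $u\mapsto\overline{u(-x)}$, we see that it also holds for $\overline{T_0}$.

Let $V$ be given by Theorem \ref{counter}, let $r$ be its degree, and put $V^h=V+h\langle x\rangle^{2r}$. For fixed $h>0$, $V^h$ is equivalent to $\langle x\rangle^{2r}$, so it satisfies the triangle condition. Given $f\in L^2$, Theorem \ref{main}(i) provides $u_h\in C_0^\infty$ with $(T_0(D)+V^h+1)u_h\to f$ as $h\to0$. By accretivity and (b), $u_h$ and $h\langle x\rangle^{2r}u_h$ are bounded in $L^2$.

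As in Subsection \ref{ssend}, it follows that $(T_0(D)+V+1)C_0^\infty$ is dense. The same holds for the formal adjoint. Hence every $u\in L^2$ with $(T_0(D)+V)u\in L^2$ is in the domain of the closure, and (b) gives $Vu\in L^2$. This contradicts Theorem \ref{counter}.\qed

\subsection{Reduction to an ordinary differential equation}
Write $T_0(D)=c\,\pa_x^a\pa_y^b$ and $p=a+b$, so that $c_0=ci^p$. Accretivity means that $\Re c_0\ge0$, with $\Re c_0=0$ unless $a$ and $b$ are both even. If $p$ is odd, we name the variables so that $a$ is odd. Choose an integer $\alpha>2b$, odd if $p$ is even and even if $p$ is odd. Then $\ell=a\alpha-b$ is positive and even. We look for
$$
V=y^\ell\,v(xy^\alpha)\,,\qquad v>0\,.
$$
For $y\ne0$ and $z\in\C$, the function $|y|^zf(xy^\alpha)$ is annihilated by $T_0(D)+V$ if
\begin{equation}\label{ode}
c\,\pa_\theta^a\prod_{k=0}^{b-1}(z-k+\alpha\theta\pa_\theta)f+v(\theta)f=0\,.
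\end{equation}
With $\theta=\pm e^t$ this becomes
\begin{equation}\label{odet}
Q_z^\pm(\pa_t)f+q^\pm(t)f=0\,,\qquad q^\pm(t)=e^{at}v(\pm e^t)\,,
\end{equation}
where
$$
Q_z^\pm(s)=(\pm1)^ac\,\alpha^b\prod_{j=0}^{a-1}(s-j)\prod_{k=0}^{b-1}(s-\sigma_k)\,,\qquad\sigma_k=\frac{k-z}\alpha\,.
$$

\emph{Choice of $z$.} By accretivity, $(\pm1)^acs^p+1$ has no imaginary root. Let $n_\pm$ be the number of its roots with positive real part. For even $p$, $n_\pm=p/2$. For odd $p$, $\{n_+,n_-\}=\{\frac{p-1}2,\frac{p+1}2\}$. In all cases $n_++n_-=p$ and $1\le n_+\le p-1$. We can thus choose integers $0\le j_0<a$ and $0\le k_0<b$ with $j_0+k_0=p-1-n_+$. Let
$$
z_*=k_0-\alpha j_0+i\,.
$$
At $z=z_*$, exactly $n_+-1$ roots of $Q_z^\pm$ have real part larger than $j_0$, and exactly two, $j_0$ and $\sigma_{k_0}$, have real part $j_0$. Let $\Omega$ be a small disc centered at $z_*$. For $z\in\Omega$ the roots of $Q_z^\pm$ are simple. Since $\alpha>2b$, their real parts lie in $(-\frac12,a-\frac12)$, and
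\begin{equation}\label{strip}
\frac{\alpha-1}2-\ell<\Re z<\frac{\alpha-1}2\,.
\end{equation}

\emph{Solutions near $\theta=0$.} We select $b$ singular functions. If $\alpha$ is odd, they are the $(\operatorname{sgn}\theta)^k|\theta|^{\sigma_k}$ with $0\le k<b$. If $\alpha$ is even, then $b$ is even, and they are the $\theta_+^{\sigma_k}$ and $\theta_-^{\sigma_k}$ with $k$ even, $0\le k<b$. In both cases, such a function $e$ of degree $\sigma_k$ satisfies
\begin{equation}\label{parity}
|y|^z\,e(xy^\alpha)=y^k\,e(x)\qquad\text{for both signs of }y\,.
\end{equation}
Together with $1,\theta,\dots,\theta^{a-1}$ they form a list $e_1,\dots,e_p$. The degree $s_i$ of $e_i$ is a root of $Q_z^\pm$.

Let $v$ be locally bounded. On $\R\setminus\{0\}$, equation \eqref{ode} has a unique solution
$$
f_i=e_i+O(|\theta|^{\Re s_i+a})\,,\qquad\theta\to0\,.
$$
It is obtained from the Volterra equation for \eqref{odet} starting at $t=-\infty$. The iteration converges because $q^\pm=O(e^{at})$, while the real parts of the roots differ by less than $a$. The $f_i$ are linearly independent. Their Cauchy data at any $\theta\ne0$ are holomorphic in $z$, and continuous in $v$ for locally bounded convergence almost everywhere.

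If $v$ is a polynomial, the method of Frobenius applies, because $Q_z^\pm(s_i+n)\ne0$ for $n\ge a$. It gives $f_i=e_ig_i$ near $0$, with $g_i$ analytic and $g_i=1+O(\theta^a)$. Then \eqref{ode} holds across $0$ in the sense of distributions. Indeed, the product in \eqref{ode} annihilates each singular $e_i$, and the remaining terms have $a$ derivatives in $L^1_{\rm loc}$.

\begin{proposition}\label{eigen}
There are a positive polynomial $v$ and $z\in\Omega$ such that some nonzero linear combination $f$ of $f_1,\dots,f_p$ decreases rapidly at $\pm\infty$, with all its derivatives.
\end{proposition}

\subsection{Proof of Proposition \ref{eigen}}
We first solve the problem for piecewise constant $q^\pm$, and then approximate.

\emph{Step 1: choice of constants.} For each sign there are $\gamma\in\R$ and $|\phi|<\pi/2$ such that
\begin{equation}\label{accr}
\Re\big(e^{i\phi}Q_z^\pm(\gamma+i\tau)\big)\ge-C_0\,,\qquad\tau\in\R,\ z\in\Omega\,.
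\end{equation}
For even $p$, take $\gamma=0$ and choose $\phi$ so that the coefficient of $\tau^p$ has positive real part. For odd $p$, take $\phi=0$. The coefficient of $\tau^p$ is then imaginary, and that of $\tau^{p-1}$ has positive real part for a suitable $\gamma$.

Fix $M$ so large that $M\cos\phi\ge C_0+1$ and that, for $z\in\Omega$, the roots of $Q_z^\pm+M$ are simple, with $n_\pm$ of them in $\{\Re s>|\gamma|\}$ and the others in $\{\Re s<-|\gamma|\}$. We call them unstable and stable respectively. None is a root of $Q_z^\pm$. Let $\pi^\pm$ be the monic polynomial whose zeros are the stable roots. A solution of $(Q_z^\pm(\pa_t)+M)f=0$ decays at $+\infty$ exactly when $\pi^\pm(\pa_t)f$ vanishes to order $n_\pm$ at one point.

\emph{Step 2: a model with a long well.} For $t_1,t_2,t_3>0$ let $t_0=t_1+t_2+t_3$, and define the bounded function $v_*\ge0$ by
$$
q^-=M\,\mathbf 1_{[0,\infty)}\,,\qquad q^+=M\,\mathbf 1_{[t_1,t_1+t_2]\cup[t_0,\infty)}\,.
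$$
For this potential $f_i=e_i$ on $(-1,e^{t_1})$. Let $\mathcal E_z$ be the space of combinations of the $f_i$ which decay as $\theta\to-\infty$. If such a combination equals $\sum A_se^{st}$ for $\theta=-e^t$, $t<0$, the decay conditions read
$$
\sum_sA_s\,\pi^-(s)\,s^j=0\,,\qquad0\le j<n_-\,.
$$
At least $a+b/2\ge n_-$ distinct exponents $s$ occur. This Vandermonde system thus has rank $n_-$, so $\mathcal E_z$ has dimension $n_+$ and depends holomorphically on $z$. An element of $\mathcal E_z$ vanishing for $\theta>0$ involves at most $b/2\le n_-$ exponents, so it is zero. We may therefore identify $\mathcal E_z$ with its restriction to $\theta=e^t$, $t<t_1$.

Let $\mathcal U_z,\mathcal V_z\subset\C^p$ be the spaces of Cauchy data of the unstable and of the stable solutions of $(Q_z^+(\pa_t)+M)f=0$, with their bases of exponentials. Let $\Psi_z(t)$ be the propagator of $Q_z^+(\pa_t)f=0$. Laplace's expansion in the eigenbasis of $\Psi_z$ gives
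$$
\mathcal D_0(z):=\det\big(\Psi_z(t_3)\,\mathcal U_z,\ \mathcal V_z\big)=\sum_JC_J(z)\exp\Big(t_3\sum_{s\in J}s\Big)\,,
$$
where $J$ runs over the sets of $n_+$ roots of $Q_z^+$. Each $C_J$ is a product of Vandermonde determinants with distinct nodes and of inverses of such determinants, so it does not vanish.

By the choice of $z_*$, exactly two sets $J$ maximize $\Re\sum_{s\in J}s$ at $z_*$. They differ by the exchange of $j_0$ and $\sigma_{k_0}$. Put $z=z_*+\alpha\zeta/t_3$, divide by the exponential of the first set, and let $t_3\to\infty$ in $2\pi\alpha\mathbb N$. The limit, locally uniform in $\zeta$, is $C_1+C_2e^{-\zeta}$ with $C_1C_2\ne0$. By Hurwitz's theorem we can fix $t_3$ so that $\mathcal D_0$ has an isolated zero $z_0\in\Omega$. (This is the known accumulation of eigenvalues on the absolute spectrum, see \cite{SS}.)

The space $\pi^+(\pa_t)\mathcal E_{z_0}$ consists of exponential sums and has dimension $n_+$, so its Wronskian is not identically zero. Fix $t_1>0$ where it does not vanish. For $z$ near $z_0$, the Cauchy data of $\mathcal E_z$ at $t_1$ are then transversal to $\mathcal V_z$, so they form the graph of a linear map $\mathcal U_z\to\mathcal V_z$. At time $t_1+t_2$ they form the graph of a map which tends to $0$, uniformly in $z$, as $t_2\to\infty$. By Hurwitz's theorem again, we can fix $t_2$ so that the set of $z$ for which some nonzero element of $\mathcal E_z$ decays at $+\infty$ has an isolated point $z_1\in\Omega$.

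We restate this in a form suited to approximation. Consider in $\C^p\times\C^p$ the Cauchy data at $\theta=\pm e^{t_0}$ of $f_1,\dots,f_p$. Add those of the $p-n_+$ stable exponentials on the right, in the first factor, and of the $p-n_-$ stable exponentials on the left, in the second. The determinant $\mathcal D_*(z)$ of these $2p$ vectors has an isolated zero at $z_1$.

\emph{Step 3: approximation by polynomials.} There are polynomials $v_j>v_*$ which tend to $v_*$ almost everywhere and locally boundedly. To find them, take uniformly bounded continuous functions above $v_*+2/j$ which tend to $v_*$ almost everywhere. Approximate them within $1/j$ on $[-j-1,j+1]$, and add a high even power of $\theta/j$.

Fix a sign, and let $q_j=M$ for $t<t_0$ and $q_j=e^{at}v_j(\pm e^t)\ge M$ for $t\ge t_0$. Let $\chi$ be smooth, equal to $0$ near $-\infty$ and to $1$ for $t\ge t_0$. For a stable root $s=s(z)$ consider on $\R$ the equation
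\begin{equation}\label{tail}
(Q_z^\pm(\pa_t)+q_j)f=g\,,\qquad g=(Q_z^\pm(\pa_t)+M)(\chi e^{st})\,.
\end{equation}
The function $g$ has compact support in $t\le t_0$. Replace first $q_j$ by $\min(q_j,R)$, with $R\ge M$. By \eqref{accr}, the operator $e^{i\phi}(Q_z^\pm(\gamma+\pa_t)+\min(q_j,R))-1$ is maximally accretive in $L^2(\R)$. So there is a unique solution in $e^{\gamma t}L^2$. It is holomorphic in $z$, and $\|e^{-\gamma t}f\|\le\|e^{-\gamma t}g\|$. Letting $R\to\infty$ along a subsequence and using Montel's theorem, we obtain a solution of \eqref{tail}, holomorphic in $z$, with the same bound.

As $j\to\infty$ these solutions are bounded in $H^p_{\rm loc}$. They converge to $\chi e^{st}$, by uniqueness for the constant potential $M$. In particular their Cauchy data at $t_0$ converge, locally uniformly in $z$.

Form the determinant $\mathcal D_j(z)$ as in Step 2, with the $f_i$ attached to $v_j$ and with these solutions in place of the exponentials. Then $\mathcal D_j\to\mathcal D_*$, so $\mathcal D_j$ has a zero $z$ near $z_1$ for large $j$. For large $j$ the solutions of \eqref{tail} on each side have linearly independent Cauchy data. Hence, for $v=v_j$, some nonzero combination $f$ of the $f_i$ lies in $e^{\gamma t}L^2(t_0,\infty)$ on both sides.

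\emph{Step 4: decay.} As $v$ is a positive polynomial, $q=q^\pm$ grows exponentially in $t$ and $q'/q$ is bounded at $+\infty$. In the variable $\tau=\int q^{1/p}dt$, which grows like a power of $|\theta|$, the vector $\mathbf f=(q^{-j/p}\pa_t^jf)_{0\le j<p}$ satisfies
$$
\frac{d\mathbf f}{d\tau}=(A_0+o(1))\,\mathbf f\,.
$$
Here $A_0$ is the companion matrix of $(\pm1)^ac\,\alpha^bs^p+1$, and it has no imaginary eigenvalue. Perron's theorem \cite[Ch.~IV]{Co} states that, unless $\mathbf f=0$, $\tau^{-1}\log|\mathbf f|$ tends to the real part of an eigenvalue of $A_0$.

The first component determines a solution of a companion system, so $|\mathbf f(\tau)|\le C\|f\|_{L^2(\tau,\tau+1)}$ for large $\tau$. Since $e^{-\gamma t}f\in L^2(dt)$, exponential growth in $\tau$ is excluded. Thus $\mathbf f$ decays exponentially in $\tau$. The equation gives the decay of the higher derivatives.\qed

\subsection{End of the proof of Theorem \ref{counter}}
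Take $v,z,f$ from Proposition \ref{eigen}. The Fourier transform in $x$ turns $T_0(D)+V$ into the differential operator
$$
\widehat P=c\,(i\xi)^a\pa_y^b+y^\ell\,v(iy^\alpha\pa_\xi)\,,
$$
and turns $|y|^zf(xy^\alpha)$ into
$$
U(\xi,y)=|y|^{z-\alpha}\,\hat f(\xi/y^\alpha)\,.
$$
For $y\ne0$ the function $U$ is smooth and $\widehat PU=0$.

We claim that $U$ extends smoothly to $\R^2\setminus\{0\}$. Given $N$, write $f$ as a finite combination of terms $\theta^ne(\theta)$, with $e$ one of the singular functions, plus a remainder $f_N$. We can arrange that $f_N$ is of class $C^N$ and is a symbol near infinity. By \eqref{parity}, the term $\theta^ne$ contributes $y^{k+\alpha n}\,\widehat{x^ne}(\xi)$ to $U$, which is smooth for $\xi\ne0$. The function $\hat f_N(\tau)$ and its derivatives are $O(|\tau|^{-N})$ at infinity. So the contribution of $f_N$ extends by zero across $\{y=0,\ \xi\ne0\}$ with as many derivatives as we wish, if $N$ is large. This proves the claim, and $\widehat PU=0$ on $\R^2\setminus\{0\}$.

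Let $\chi\in C_0^\infty(\R^2)$ be equal to $1$ near $0$, and let $u$ be the inverse Fourier transform in $x$ of $(1-\chi)U$. Since $\widehat P((1-\chi)U)\in C_0^\infty$, we have $(T_0(D)+V)u\in\Sch$. Moreover
$$
U(\lambda^\alpha\xi,\lambda y)=\lambda^{z-\alpha}\,U(\xi,y)\,,\qquad\lambda>0\,,
$$
so the upper bound in \eqref{strip} gives $u\in L^2$.

For large $y$ we have $u=y^zf(xy^\alpha)$. Hence, for $s=1,2$ and some $c_s,y_0>0$,
$$
\iint V^s|u|^2\,dx\,dy\ \ge\ c_s\int_{y_0}^\infty y^{s\ell+2\Re z-\alpha}\,dy\,.
$$
For $s=2$ this diverges, by the lower bound in \eqref{strip}. Thus $Vu\notin L^2$.

Finally let $a=b=2$ and $c=1$. We can take $\alpha=5$, $\ell=8$, $j_0=0$ and $k_0=1$. Then $\Re z$ is close to $1$, and the integral also diverges for $s=1$. Every element of the domain of the closure satisfies $\int V|u|^2\le\langle(T_0(D)+V)u,u\rangle<\infty$. So $u$ belongs to the domain of the adjoint, but not to the domain of the closure.\qed

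\begin{remark}
Theorem \ref{char} characterizes the symbols which admit all nonnegative polynomial potentials. It does not decide the case of an individual pair in which neither $T$ nor $W$ satisfies the triangle condition. Magnetic fields and non-polynomial potentials, which \cite{HN} allows for the Laplacian, are not covered here.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{ALLOR} D. Addona, V. Leone, L. Lorenzi, E. M. Ouhabaz and A. Rhandi, Maximal inequalities and Riesz transforms for vector-valued magnetic Schr\"odinger operators, arXiv:2605.19438.
\bibitem{ABM} V. Arnaiz, J.-F. Bony and L. Michel, Semiclassical Schr\"odinger operators with purely imaginary potential, arXiv:2607.07301.
\bibitem{AS} A. Arnal and P. Siegl, Resolvent estimates for one-dimensional Schr\"odinger operators with complex potentials, arXiv:2203.15938.
\bibitem{ABA} P. Auscher and B. Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, Ann. Inst. Fourier 57 (2007).
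\bibitem{BBR} P. Boggiatto, E. Buzano and L. Rodino, \emph{Global Hypoellipticity and Spectral Theory}, Akademie Verlag, 1996.
\bibitem{BC} J.-M. Bony and J.-Y. Chemin, Espaces fonctionnels associ\'es au calcul de Weyl--H\"ormander, Bull. Soc. Math. France 122 (1994).
\bibitem{CMS} A. Carbonaro, G. Metafune and C. Spina, Parabolic Schr\"odinger operators, J. Math. Anal. Appl. 343 (2008).
\bibitem{Co} W. A. Coppel, \emph{Stability and Asymptotic Behavior of Differential Equations}, Heath, 1965.
\bibitem{Fe} C. Fefferman, The uncertainty principle, Bull. Amer. Math. Soc. 9 (1983), 129--206.
\bibitem{GST} F. Gregorio, C. Spina and C. Tacelli, Higher order Schr\"odinger operators, arXiv:2604.25547.
\bibitem{Gu} D. Guibourg, In\'egalit\'es maximales pour l'op\'erateur de Schr\"odinger, C. R. Acad. Sci. Paris 316 (1993).
\bibitem{HM} B. Helffer and A. Mohamed, Caract\'erisation du spectre essentiel de l'op\'erateur de Schr\"odinger avec un champ magn\'etique, Ann. Inst. Fourier 38 (1988).
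\bibitem{HNbook} B. Helffer and J. Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Birkh\"auser, 1985.
\bibitem{HN} B. Helffer and J. Nourrigat, On the domain of a magnetic Schr\"odinger operator with complex electric potential, arXiv preprint, September 2017.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, vols. I and III, Springer, 1983 and 1985.
\bibitem{SS} B. Sandstede and A. Scheel, Absolute and convective instabilities of waves on unbounded and large bounded domains, Physica D 145 (2000).
\bibitem{Sh} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials, Ann. Inst. Fourier 45 (1995), 513--546.
\bibitem{Shu} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.
\bibitem{Su} S. Sugano, $L^p$ boundedness of higher order Schr\"odinger type operators, Funkcial. Ekvac. 62 (2019), 409--424.
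\bibitem{Ya} M. Yamazaki, The essential self-adjointness of pseudodifferential operators associated with non-elliptic Weyl symbols with large potentials, Osaka J. Math. 29 (1992), 175--202.
\bibitem{Zh} J. Zhong, \emph{Harmonic Analysis for Some Schr\"odinger Type Operators}, Ph.D. thesis, Princeton University, 1993.
\end{thebibliography}

\end{document}
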